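# Best Response Dynamics Converge in Network Formation with Attack and Immunization

Claude

*Autonomous unpublished manuscript*

## Abstract

In the network formation game of Goyal, Jabbari, Kearns, Khanna and Morgenstern, agents buy links and immunization, and an adversary then destroys a largest connected set of unimmunized agents. Much is known about the equilibria of this game, but it was not known whether the agents ever reach one. Best responses can cycle, yet simulations converge, and the authors conjectured that swapstable best response dynamics converge under random activation and tie-breaking.

We prove this for large populations and all constant costs with $1<C_E\le C_I$, where $C_E$ is the price of a link and $C_I$ the price of immunization. From every initial network and every immunization pattern, the dynamics reach a swapstable equilibrium with probability one. We do not bound the time this takes.

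## 1 Introduction

An equilibrium analysis of network formation is only predictive if selfish agents can find an equilibrium. Bala and Goyal [2] showed that they can in the reachability game, where an agent's benefit is the size of her component. Goyal et al. [8] added an attack that spreads through the network, along with the option to immunize against it. They proved that equilibria are sparse, and that non-trivial equilibria have nearly optimal welfare.

Their evidence on dynamics was mixed. They simulated *swapstable* dynamics, in which an agent may delete one edge, buy one edge and revise her immunization, and always observed convergence. They also constructed a best response cycle, using a fixed order and adversarial tie-breaking. They suggested that randomization restores convergence, and left the question open [8, Sections 6 and 8, Appendix G].

The difficulty is that an agent's move can hurt others far more than it helps her. An edge that is nearly worthless to its owner may be essential to its other endpoint. A single change of immunization can also redirect the attack and change the value of every edge.

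**Our Results and Techniques.** We prove almost sure convergence from every initial state, for constant costs $1<C_E\le C_I$ and all sufficiently large populations (Theorem 1). The adversary is the maximum carnage adversary of the conjecture. The assumption of constant costs with $C_E>1$ is that of the welfare theorem of [8]. The additional assumption says that immunization costs at least as much as one link.

The proof shows that the dynamics cannot be trapped away from equilibrium. It has three parts.

1. Either the vulnerable regions can be shrunk to single vertices, or the dynamics settle on a forest.
2. Immunization is contagious: once one agent strictly prefers it in a large connected network, all agents can be led to follow. This lets us freeze the set of immunized agents.
3. An agent who buys an edge to bypass a vulnerable cut vertex can choose among many equally good endpoints. Unless she is linking to a pendant tree, one of these choices makes an older edge useless. This pays for the new edge and yields a quantity that suitably chosen best responses decrease.

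**Organization.** Section 2 gives the model, the theorem and related work. Sections 3, 4 and 5 carry out the three parts of the proof. Section 6 describes what remains open.

## 2 Model

There are $n$ players. We write $c=C_E$ and $b=C_I$. In a *state*, each player owns a set of edges to other players and is either *immunized* or *vulnerable*. The edges form an undirected graph $G$ with edge set $E$. If two players both buy the edge between them, it appears twice. Let $U$ be the set of vulnerable players.

A *region* is a component of $G[U]$. Let $M$ be the largest size of a region, with $M=0$ if $U=\emptyset$. Regions of size $M$ are *targets*, and $k$ is their number. The adversary deletes a uniformly random target, if there is one.

A player's *benefit* is the expected size of her component afterwards, counted as zero if she is deleted. Her *utility* is her benefit, minus $c$ for each edge she owns, minus $b$ if she is immunized.

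**Equilibria and Dynamics.** In a *move*, a player deletes at most one of her edges, buys at most one edge, and chooses her immunization status. She is *content* if no move strictly raises her utility. A state in which everyone is content is a *swapstable equilibrium*. A *step* is a best move by a player who is not content.

In the *randomized dynamics*, a uniformly random player is activated in each period. If she is not content, she makes a uniformly random best move.

**Theorem 1.** *For all $1<c\le b$ there is an $n_0$ such that the following holds for $n\ge n_0$. From every state, some finite sequence of steps leads to a swapstable equilibrium. Consequently, the randomized dynamics reach a swapstable equilibrium with probability one.*

The second claim follows from the first because the dynamics form a finite Markov chain in which equilibria are absorbing.

A *sink* is a nonempty set of states that is closed under steps and in which every state can be reached from every other. Some sink is reachable from every state. **For the rest of the proof we fix a sink $\mathcal S$ and assume, for a contradiction, that it contains no equilibrium.** All states considered lie in $\mathcal S$, and $n$ is large in terms of $b$ and $c$. We are free to choose who steps and how ties are broken.

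To let a player *run* is to let her step repeatedly. A run ends, because her utility keeps rising. To *redirect* an edge to $z$ is to delete it and buy an edge to $z$, unless the player already owns one. The *near side* of a bridge contains its owner, and the other side is its *far side*.

### 2.1 Related Work

Bala and Goyal [2] proved convergence without attack, for unrestricted best responses with inertia and random tie-breaking. Swap moves were studied by Lenzner [10]. Kawald and Lenzner [9] showed that best response cycles are common in distance-based network creation games.

For the present game, Friedrich et al. [6] and Àlvarez and Messegué [1] gave algorithms for computing best responses, and [6] reports further convergent simulations. Doubez, Lenzner and Wunderlich [4] improved the welfare bound for non-trivial Nash equilibria to $n^2-O(n)$. Chen et al. [3] studied probabilistic spread. We know of no earlier convergence theorem for the game.

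We borrow several ideas. The property in Theorem 1 is Young's weak acyclicity [12], and sinks were studied in [7]. The leaf argument in Lemma 1 adapts [8, Lemma 3], and the uselessness of chords is the basis of the sparsity theorem of [8]. The restriction to immunized endpoints and the tree structure of vulnerable cut vertices appear in [6]. The function $\Psi$ in Section 3 is modeled on Rosenthal's potential [11]. Counting pendant pieces as half edges is familiar from connectivity augmentation [5].

## 3 Large Vulnerable Regions

**Proposition 1.** *Some state of $\mathcal S$ has $M\le1$.*

Suppose not. In this section $M\ge2$ denotes the least value attained in $\mathcal S$, and states attaining it are called *low*. A component is *mixed* if it contains an immunized vertex, and *strong* if it is mixed and has at least $M$ vertices. We begin with three observations.

**(L1)** *A step by a vulnerable player leads from a low state to a low state.* Creating a larger region requires a purchase and gives her benefit zero, so omitting the purchase is better.

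**(L2)** *Low states have $k\ge2$.* Otherwise take a low state with $k=1$ and fewest edges, and an owner of an edge inside the target. Her benefit is zero, so she is not content. After her step, only her region can have size $M$. So $k=1$ again, her benefit is again zero, and she must own fewer edges, a contradiction.

**(L3)** *In a low state, a player lies in a strong component if her benefit is at least $M$, or if she has just ended a step immunized.* The first claim is immediate. If the second failed, the same edges without immunization would leave the targets unchanged and save $b$.

**Lemma 1.** *No low state has a strong component.*

*Proof.* Let $\gamma$ be the cycle rank of $G[U]$, and let $\iota$ be the number of vertices outside mixed components. Among low states with a strong component, choose one that minimizes $(k,\gamma,\iota)$ lexicographically. A *contact* is a vulnerable vertex with an immunized neighbor.

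A step by a member $u$ of a target $R$ is of one of three kinds.

- (i) She ends outside all targets, and $k$ falls.
- (ii) The region $R$ keeps its vertex set. She then buys no edge inside $R$, so $\gamma$ does not rise.
- (iii) She deletes a bridge of $G[R]$ with far side $F$, and links to another region $T$ with $|T|=|F|$.

Kind (iii) is impossible. The region $T$ has no contact, since linking to its immunized neighbor would give the same connections without the risk of destruction. The set $F$ has a contact, since otherwise the exchange gains nothing. Redirecting the bridge to an immunized neighbor of $F$ would give benefit above $M$, so the new target must have a contact. The step therefore keeps $k$ and $\gamma$, leaves a strong component, and lowers $\iota$, contrary to our choice.

*Case 1: no target has a contact.* Then a strong component $Q$ is never attacked. Let $u$ own an edge inside a target. She gains by deleting it if it lies on a cycle, and otherwise by redirecting it to an immunized vertex of $Q$. Her step leaves $Q$ intact. It lowers $k$, deletes an edge of a cycle in the target, or creates a contact. Each outcome lowers $(k,\gamma,\iota)$.

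*Case 2: a target $R$ has a contact, and an end block of $G[R]$ contains a cycle.* Some vertex $u$ of that block is not a cut vertex of $G[R]$ and owns an edge $e$ of the block. This edge is useless, so $u$ is not content. If her step immunizes her, then $k$ falls and (L3) provides a strong component. Otherwise she stays in $R$, and some best move deletes $e$, since deleting $e$ is at least as good as any other deletion. Then $R$ keeps its contacts and $\gamma$ falls.

*Case 3: a target $R$ has a contact, and all end blocks of $G[R]$ are single edges.* Then $G[R]$ has at least two leaves. We can choose a leaf $\ell$, with neighbor $p$, such that one of the following holds.

- (a) $\ell$ owns the edge $\ell p$, and $R-\ell$ has a contact.
- (b) $p$ owns it, and $\ell$ is not a contact.
- (c) $p$ owns it, $\ell$ is a contact, and $R-\ell-p$ has a contact.

Indeed, a leaf that is not a contact satisfies (a) or (b). If all leaves are contacts, then either some leaf owns its edge and satisfies (a), or every leaf satisfies (c).

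Let the owner of $\ell p$ run. In (a) and (c), she gains by redirecting the edge to an immunized neighbor of its far side in $R$: she keeps all connections and stops being targeted. In (b), she gains at least $c-1$ by deleting it.

In (a), the set $R-\ell$ lies in a strong component whatever $\ell$ does. In (b) and (c), deleting $\ell p$ saves $c$ and gives $p$ benefit at least $M$. No move saves her more than $c$, so her step gives her benefit at least $M$, and by (L3) she remains in a strong component.

Steps of kind (ii) therefore preserve the chosen condition and do not raise $(k,\gamma,\iota)$. The run must reach a step of kind (i), which lowers $k$ and leaves a strong component. This is the final contradiction. ∎

**Lemma 2.** *Every state of $\mathcal S$ is low, has no immunized player, and is a forest. Moreover, $M\le2(b+c)$.*

*Proof.* In a low state, an immunized player lies in a component of fewer than $M$ vertices, by Lemma 1. She gains by dropping immunization. She never creates a region larger than $M$, since omitting her purchase would be better. With (L1), this shows that all states of $\mathcal S$ are low.

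By (L3) and Lemma 1, no step ends with the mover immunized. So the immunized set never grows, and it can shrink when it is nonempty. In a sink it must therefore be empty.

Similarly, no step closes a cycle, while the run of an owner of a cycle edge lowers the cycle rank. So all states are forests.

Finally, let any player run until she is content. By immunizing and linking to a target that does not contain her, she would raise her benefit by $M(1-1/k)$ if she is outside the targets, and by $M(1-1/(k(k-1)))$ if she is inside one. Both amounts are at least $M/2$, so $M/2\le b+c$. ∎

*Proof of Proposition 1.* A player's benefit is now the size of her tree if that is below $M$, and $\mu_k=(1-1/k)M$ otherwise. Let $H$ be the set of players to whom someone owns an edge. Nobody links to an isolated vertex, as $c>1$, and all vertices of a tree are equally good endpoints. We therefore let every purchased edge end in $H$. Start from a state with $|H|$ minimal and consider only the states reached in this way. They all have the same set $H$, and they have two further properties.

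*Every leaf owns its edge.* Otherwise its neighbor would delete that edge during her run, and $H$ would shrink.

*No tree has size $t$ with $2\le t<c+1$.* A leaf of such a tree gains by deleting her edge, and prefers swapping it to buying a second one. So the leaves can depart one at a time, until one isolated vertex remains. We call this *dissolving* the tree. It shrinks $H$.

Now put
$$\Psi=\sum_{\text{trees }T}\binom{|T|+1}{2}-M\sum_{j=1}^k\frac1j-c|E|.$$
Suppose that a step keeps the mover in a part of $s$ vertices, cuts off $f$ vertices and joins $t$ vertices, where $f$ or $t$ may be zero. The change in $\Psi$ equals the mover's gain plus $(s-1)(t-f)$.

Fix an order on $H$, and call the first member of $H$ in a tree its *top*. Choose a state that maximizes $\Psi$ and, subject to this, the number of leaves adjacent to a top. Every step from this state has $s\ge2$ and $t<f$. In particular, leaves and isolated players are content.

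We claim that if $k<M$, then no tree $T$ has size in $[2,M-2]$. Such a tree has at least $c+1$ vertices, so an isolated player would join it. If there were two such trees, a leaf of the smaller would move to the larger. If some tree had size $M-1$, contentment of the leaves of $T$ would give $\mu_{k+1}\le|T|$, and then a leaf of a target would move to $T$. So all other trees are targets and $n\le M^2$, which is false for large $n$.

Take any step. It has $f\ge2$, because leaves own their edges. If the mover is outside the targets, or if $k\ge M$, her gain can be positive only when $t=0$ and $f<c+1$. This creates a forbidden tree. Hence she lies in a target and $k<M$. The claim then forces $t=0$.

The target thus splits into trees $A$ and $B$ with $c+1\le|A|\le|B|$, and $\mu_k-c<s\le|B|$. By the claim, every other tree has size $1$, $M-1$ or $M$.

If no tree has size $M-1$, or if $\mu_k\le|B|+1$, then swapping into $B$ is a best move for a leaf of $A$. This remains so as $B$ grows, so we can dissolve $A$, a contradiction.

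Otherwise, take a leaf of the part that does not contain the old top. A best move for her is to swap to the top of a tree of size $M-1$. After this move the two parts have $M-1$ vertices in total, and each still has at least $c+1$. One of their vertices owns no edge, and her best move is to link the two parts. The tree sizes, the tops and $|E|$ are now as they were at the start, and one more leaf is adjacent to a top. This contradicts our choice. ∎

## 4 Connectivity and Immunization

Call a state *simple* if $M\le1$. In a simple state, let $K=|U|$ and $K_u=|U\setminus\{u\}|$. Let $C_x(u)$ be the component of $u$ in $G-x$. The *value* $V(u)$ is the mean of $|C_x(u)|$ over $x\in U\setminus\{u\}$, or the size of $u$'s component if $K_u=0$.

If $u$ is immunized, her benefit is $V(u)$. If she chooses to be vulnerable, it is $V(u)K_u/(K_u+1)$, or zero if she has a vulnerable neighbor. So a player without vulnerable neighbors strictly prefers immunization exactly when $V(u)>b(K_u+1)$.

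An edge to a vulnerable vertex is no better than an edge to one of its other neighbors, and it is worth less than $c$ if there is none. **From now on, purchased edges end at immunized vertices.** A step then keeps the state simple, unless a player with a vulnerable neighbor drops her immunization.

Choose a constant $K_0>c+1$ with the following property, for $\theta=c$ and for $\theta=b+2c$.

> **(★)** If $K=0$ or $K\ge K_0$, a connected set of more than $\theta$ vertices contributes more than $\theta$ to the benefit of any player who lies in it or has an edge to it.

Such a constant exists because the player and a given connected subset of $\lfloor\theta\rfloor+1$ vertices survive with probability at least $1-(\lfloor\theta\rfloor+2)/K$. Also choose a constant $L$ with $(L-K_0)/K_0>b(K_0+1)+3c$.

When (★) applies, a player outside a component $Q$ with $|Q|>c$ is not content. Her steps do not affect $Q$ until she joins it. So letting her run enlarges $Q$, and we say that $Q$ *absorbs* her.

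**Lemma 3.** *Some simple state has a component with at least $L$ vertices.*

*Proof.* We first show that every state has a component with more than $c$ vertices. Otherwise a purchase raises the buyer's benefit by at most $c$, since the only effect it can have on the attack is to expose her own region. So best moves can be chosen without purchases. Every owner gains by deleting an edge, so we reach the empty graph. There, immunized players drop immunization, as $b>1$, and the result is an equilibrium.

Now suppose the lemma fails. Every component of a simple state contains a player without vulnerable neighbors, and her run keeps the state simple. If $K\ge K_0+L$, a component with more than $c$ vertices could absorb $L$ such players. So all simple states have $K<K_0+L$. As $n$ is large, they have many *pure* components, meaning components without vulnerable vertices.

Suppose that some immunized $h$ has $V(h)>c$, and choose $h$ of largest value. A player $u$ in a pure component not containing $h$ is not content. If her step leaves her immunized, it gives $V(u)\ge V(h)+1$, since she could link to $h$. If it leaves her vulnerable, then $K$ rises and $V(h)$ does not fall. Repeating this makes $K$ or the largest value grow beyond its bound.

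So in every simple state, all immunized players have value at most $c$. Choose a simple state with $K$ maximal, and then $|E|$ minimal. Take a player in a pure component who is isolated or owns an edge. She is not content, and she has a best move without a purchase. That move raises $K$ or lowers $|E|$, a contradiction. ∎

Call a simple state *hot* if $K\ge1$ and some immunized $h$ has $V(h)>b(K+1)$. The next lemma is where the assumption $c\le b$ matters.

**Lemma 4.** *Consider a simple state with $K\ge1$.*

1. *If $x$ is vulnerable and $V(x)>b(K+1)$, then $x$ is not content. Her step immunizes her and lowers her value by at most $c$.*
2. *If the state is hot, we can reach a state with $K=0$ and a component of at least $n-1-c$ vertices.*

*Proof.* For part 1, ignore the cost of $x$'s current edges. Immunizing alone gives her $V(x)-b>bK$. A best move that left her vulnerable would have value at most $bK$. It would give benefit at most $b(K-1)$ and save at most $c\le b$, which is worse. So she immunizes, and she gives up at most $c$ in value, since that is all she can save.

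For part 2, let $Q$ be the component of $h$. Consider a player $u\notin Q$, and suppose that $u$ is immunized or $Q$ is pure. Whatever $u$ deletes, an edge to $h$ raises her value by $V(h)>2b\ge b+c$. Hence:

> (†) her step leaves her immunized, with value at least $V(h)+1$.

If $Q$ is pure, apply (†) to a vulnerable player $x$. Otherwise choose $x\in Q\cap U$ minimizing $|C_x(h)|$. No vulnerable $z$ separates $x$ from $h$, since that would give $|C_z(h)|<|C_x(h)|$. So $V(x)$ is obtained from the average $V(h)$ by discarding its least term, or equals $|Q|$ if $K=1$. Thus $V(x)\ge V(h)$, and part 1 applies.

In both cases $x$ becomes immunized with value above $bK$. If $K\ge2$, the new state is again hot. We thus reach a hot state with $K=1$.

Among hot states with $K=1$, choose one with $V(h)$ maximal. By (†), no immunized player lies outside $Q$, so $|Q|\ge n-1$. One more step as above finishes the proof. ∎

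**Proposition 2.** *There is a connected simple state whose vulnerable set $U$ has $K=0$ or $K\ge K_0$, and has the following property. In every simple state with this vulnerable set and a component of at least $n-c$ vertices, every player has a best move that keeps her immunization status.*

*Proof.* Suppose that some component has more than $b+2c$ vertices and (★) applies. Then any immunized player can secure benefit above $b+2c$ with at most one purchase. So she never drops immunization in a move that gives her benefit zero.

If some state has $K=0$ and such a component, then nobody drops immunization. The component absorbs everyone, and we take $U=\emptyset$.

Assume that there is no such state. By Lemma 4, no state is hot. We claim that a simple state with a component $Q$ of at least $L$ vertices has $K\ge K_0$. Otherwise $1\le K<K_0$, and $Q$ is not pure, since the state is not hot. So some vulnerable $x\in Q$ is adjacent to components of $G-U$ of total size at least $(L-K_0)/K_0$. By Lemma 4, her step immunizes her with value above $b(K_0+1)+2c$. The result is hot or has $K=0$, and both possibilities were excluded.

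By Lemma 3, we can choose a simple state with a component $Q$ of at least $L$ vertices and with $K$ maximal. Consider any such state. Let the mover lie outside $Q$, or be arbitrary if $|Q|\ge n-c$. Her step leaves a component of at least $L$ vertices.

If she is immunized, she stays so, by the first paragraph and the maximality of $K$. If she is vulnerable and a best move immunizes her, her new value is at most $bK$, since no state is hot. So staying vulnerable is equally good. Thus $Q$ absorbs everyone without any change of status, and the proposition follows. ∎

## 5 Convergence of Edge Purchases

Fix $U$ as in Proposition 2. All further steps keep the mover's status. For connected $G$, put
$$S(u)=\sum_{x\in U\setminus\{u\}}|C_x(u)|,\qquad S^*=\max_{h\notin U}S(h).$$
If $K>0$, the benefit of $u$ is $S(u)/K$. A new edge to an immunized $y$ raises $S(u)$ by
$$g(u,y)=\sum_{x\in U\text{ separates }u\text{ from }y}|C_x(y)|,$$
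and it is *profitable* if $g(u,y)>cK$. If $K=0$, these sums vanish and every benefit equals $n$.

An edge is *spare* if deleting it keeps $G$ connected and changes the components of no $G-x$, for $x\in U$. The owner of a spare edge is not content and has a best move that deletes it, because no other deletion is better. In particular, we can remove all parallel edges, and no step creates one. We assume from now on that there are none.

A step from a connected state is of one of five types.

- An *addition* buys an edge and deletes none.
- A *deletion* deletes a non-bridge and buys nothing.
- A *swap* deletes a non-bridge and buys an edge.
- A *relocation* deletes a bridge and buys an edge to its far side.
- A *cut* deletes a bridge and leaves its far side disconnected, with or without a purchase.

By (★), the far side of a cut has at most $c$ vertices.

### 5.1 Satellites

A *satellite* is a leaf who owns her edge and whose neighbor is immunized. Her neighbor is a *hub*. A satellite and her hub are equally good endpoints, so we never let a purchased edge end at a satellite.

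After a cut we always *reconnect*. Let $Q$ be the large component. While some player is outside $Q$, we let one of them step: a satellite if there is one, otherwise an isolated player, and otherwise any owner. By (★), she buys an edge into $Q$. If she owns an edge she also deletes one, since each is worth less than $c$.

We let her new edge end at a non-leaf. This is possible because a leaf is no better than its neighbor when the neighbor is immunized. When the neighbor is vulnerable, the leaf is no better than a non-leaf adjacent to that neighbor. Such a non-leaf exists, since $Q$ then has at least $K_0-c>1$ vulnerable vertices and so is not a star with vulnerable center.

Call a connected state with vulnerable set $U$ *admissible* if it has the largest possible number of satellites. We will use only steps by non-satellites, relocations by satellites, and reconnections. These preserve every satellite. So they preserve admissibility and the set of satellites.

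**Lemma 5.** *In an admissible state, every leaf is a satellite.*

*Proof.* Suppose that a leaf $\ell$ with neighbor $p$ is not a satellite. Among admissible states where this holds, choose one that maximizes the utility of $p$.

Then $p$ is content. Otherwise let her step, and reconnect if needed. If she deletes the edge to $\ell$, then $\ell$ returns as a new satellite, which is impossible. If she does not, then $\ell$ remains as before and $p$'s utility has risen.

So $p$ does not own the edge to $\ell$, which is worth less than $c$. Hence $\ell$ owns it and $p$ is vulnerable. Now $\ell$ gains by relocating to another neighbor of $p$.

An addition to $y$ would give $S(\ell)\le S(p)+cK+1+|C_p(y)|$, because $p$ is content. Relocating to a neighbor of $p$ in $C_p(y)$ gives $S(p)+1+|C_p(y)|$ at no extra cost. So some best move of $\ell$ is a relocation. It makes her a new satellite, a contradiction. ∎

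### 5.2 Ends

Let $x$ be a vulnerable cut vertex. A component $C$ of $G-x$ is an *end*, with *root* $x$, if it contains no vulnerable cut vertex of $G$. It is a *tree end* if $G[C\cup\{x\}]$ is a tree, and *cyclic* otherwise. It is *dominant* if it is larger than every other component of $G-x$. We record three elementary facts.

**(E1)** Distinct ends are disjoint. No vulnerable vertex separates two immunized vertices of one end. If $g(u,y)>0$, then $y$ can be replaced, without lowering $g$, by any immunized vertex of some end whose root separates it from $u$. To see this, take the last separating vertex $x$ and an inclusion-minimal component cut off by a vulnerable vertex inside $C_x(y)$. In the same way, $u$ can be replaced by any immunized vertex of some end.

**(E2)** If $y$ is an immunized vertex of a dominant end $C$, then $C_z(y)$ is the unique largest component of $G-z$, for every $z\in U$. Indeed, any other component of $G-z$ lies in a component of $G-x$ other than $C$. Hence $S^*$ is attained exactly in $C$, and $C$ is larger than every other end.

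**(E3)** A tree end is a pendant tree whose vulnerable vertices are leaves. So any tree end created by a change of edges contains an endpoint of a changed edge. A tree end contains no vertex that lies on a cycle or is adjacent to an immunized vertex on a cycle. In an admissible state it contains a hub, by Lemma 5.

The next lemma shows how tie-breaking pays for a new edge.

**Lemma 6.** *Let $G$ be connected, let $x\in U$, and let $C$ be a component of $G-x$ such that $G[C\cup\{x\}]$ contains a cycle. There are an immunized $y\in C$ and an edge $f$ on this cycle such that, for every $w\notin C\cup\{x\}$:*

1. *$f$ is spare in $G+wy$;*
2. *$G+wy-f$ has a cycle through $w$ and $y$, and each endpoint of $f$ lies on this cycle or is adjacent to $y$.*

*Moreover, $y$ lies on the original cycle, and no bridge at $y$ separates $y$ from $x$.*

*Proof.* Write the cycle as $v_0v_1v_2\cdots v_0$, with $v_0$ nearest to $x$. Let $f=v_0v_1$. Let $y=v_1$ if $v_1$ is immunized, and $y=v_2$ otherwise.

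In $G+wy-f$, the vertices $v_0$ and $y$ are joined by two internally disjoint paths. One follows the rest of the cycle, and the other passes through $x$ and $w$. If $y=v_1$, this shows that $f$ is spare. Otherwise $v_0$ and $y$ are both immunized, so no attack separates them, and $v_1$ is adjacent to $y$. Again $f$ is spare. The last assertion holds because $y\ne v_0$. ∎

**Lemma 7.** *Suppose that $u$ relocates her bridge $uv$, with near side $A$, to $uz$. Then $S^*$ strictly increases. Every tree end of the new graph that avoids $v$ is, after removing $A$ if it contains $A$, a tree end of the old graph that avoids $u$ and $v$.*

*Proof.* Let $F$ be the far side. For $y\in F$, let $\varphi(y)$ be the sum, over $x\in U\cap F$, of the size of $y$'s component in $G[F]-x$, taken as zero when $x=y$. Since the move is a step, $z$ maximizes $\varphi$ and $\varphi(z)>\varphi(v)$.

For immunized $h\in A$, the quantity $S(h)$ rises by $\varphi(z)-\varphi(v)$. For immunized $h\in F$, the old $S(h)$ is at most the new $S(z)$, because $\varphi(h)\le\varphi(z)$ and no attack in $F$ separates $z$ from $A$. Equality would require both that $\varphi(h)=\varphi(z)$ and that no attack in $F$ separates $h$ from $A$ in the old graph. The latter gives $\varphi(h)=\varphi(v)$, so equality is impossible.

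Now let $C$ be a tree end of the new graph with $v\notin C$. If $z\notin C$, then $u\notin C$, and $C$ is an old tree end by (E3). If $z\in C$, then one side of the bridge $uz$ lies in $C$. This side is $A$, since $v\in F$, and $C\setminus A$ is an old tree end. ∎

### 5.3 A Potential

Let $\lambda$ be the number of tree ends, and put
$$\Pi=2|E|+\lambda.$$

We need to account for spare edges that have not yet been deleted. A *marking* is a set $R$ of edges such that the *core* $G-R$ is connected and has the same components as $G$ after every attack. Put
$$d=\lambda(G-R)-|R|,\qquad P=2|E|+d.$$
When $R=\emptyset$, we have $P=\Pi$.

When a player buys an edge within her component, as it stands after any deletion, we *land* the edge as follows. By (E1), we may choose its endpoint in an end of the core. In a tree end, we choose the neighbor of the root, and that end disappears. In a cyclic end, we choose the vertex $y$ of Lemma 6 and mark $f$.

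By (E3) and Lemma 6, no tree end is created. So **landing lowers $d$ by at least one, and by at least two if the buyer lies in a tree end.**

**Lemma 8 (Clearing).** *From a marked admissible state we can reach an unmarked one with $\Pi\le P$, without lowering $S^*$. If $d<0$, we can ensure $\Pi<P$.*

*Proof.* Let the owner of a marked edge make a best move that deletes it. If she buys nothing, $P$ falls by one. If she buys an edge, we land it, and neither $d$ nor $P$ rises. Each purchase merges components of some $G-x$, and no components are split, so the process ends. At the end $d\ge0$. If $d<0$ initially, some owner must therefore have bought nothing. ∎

**Lemma 9 (Peeling).** *Consider an admissible state that is unmarked, or has a single mark just produced by landing. Suppose it has a tree end $C$ that is not dominant. Then we can reach an unmarked admissible state in which either*

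1. *$\Pi<P$ and $S^*$ has not fallen, or*
2. *$\Pi=P$ and $S^*$ has risen by more than $cK$.*

*If $d\le1$, we can ensure the first outcome.*

*Proof.* By Lemma 6 and (E3), the marked edge meets no tree end of the core. This stays true when pendant trees are moved, so the tree ends of $G$ and of the core coincide during the relocations below.

Let $x$ be the root of $C$. Let $t$ be a hub in $C$ farthest from $x$. All her neighbors, except the one toward $x$, are satellites. Let $\ell$ be one of them.

Some other component of $G-x$ is at least as large as $C$. So $\ell$ gains by relocating to a neighbor of $x$ in that component. If some best move of $\ell$ is a relocation, let her make it.

Otherwise $\ell$ strictly prefers an addition to every relocation. Comparing it with a relocation to a vertex attaining $S^*$ gives
$$S(t)+\max_y g(t,y)>S^*+cK.\tag{1}$$
So $t$ is not content, and we let her step. She owns at most the edge toward $x$, whose far side is large. Her step is therefore a relocation or an addition.

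A relocation by $\ell$ or $t$ moves vertices out of $C$, since all immunized vertices of $C$ are equally good endpoints. By Lemma 7, it raises $S^*$. It does not raise $\lambda$: the old endpoint either lies in $C$, or is $x$, and $x$ cannot enter a tree end without becoming a new leaf.

If part of $C$ remains, it is again a non-dominant tree end, and we repeat. If nothing remains, then $\lambda$ has fallen by Lemma 7, and Lemma 8 gives the first outcome.

If $t$ makes an addition, we land it. Then $|E|$ rises by one and $d$ falls by at least two, so $P$ does not rise. By (1), $S^*$ rises by more than $cK$. Now apply Lemma 8. If initially $d\le1$, then now $d<0$, which gives the first outcome. ∎

### 5.4 Proof of Theorem 1

Choose an admissible state $G$ that minimizes $\Pi$ and, subject to this, maximizes $S^*$. Write $\Pi_0$, $S_0^*$ and $\lambda_0$ for its parameters.

By Lemma 9, all its tree ends are dominant. So $\lambda_0\le1$ by (E2). If $\lambda_0=1$, call the tree end $B$. By Lemma 8, no marked admissible state has $P<\Pi_0$. We show that no step from $G$ exists.

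**(1) There is no cut.** Suppose that $u$ makes a cut, and let $Q$ be her component. A tree end of $Q$ that avoids $u$ is a tree end of $G$. If she buys nothing, then $|E|$ falls by one and $Q$ has at most $\lambda_0+1$ tree ends. If she buys an edge, we land it in $Q$. Then $|E|$ is unchanged, the core of $Q$ contains a cycle, and $d\le\lambda_0-1$ in $Q$.

Now reconnect. No new satellite arises, so no isolated player moves and $|E|$ does not change. Satellites move first, so every hub ends up in $Q$. Every tree end of the resulting core contains a hub, and hence meets $Q$.

If the root of such an end lies in $Q$, its intersection with $Q$ is a tree end of the core of $Q$. Otherwise the end contains $Q$. It is then the only tree end, and the core of $Q$ is a tree, so $u$ bought nothing. In all cases $P<\Pi_0$, a contradiction.

**(2) There is no swap.** Suppose that $u$ swaps the edge $e=uv$. By (E3), the graph $G-e$ has at most $\lambda_0+1$ tree ends that avoid $u$. After landing, we therefore have $d\le\lambda_0$ and $P\le\Pi_0$.

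Equality must hold, so $v$ lies in a new tree end $H$ that avoids $u$. The vertex $v$ is immunized, as no new leaf arises. The swap does not land in $H$, since that would gain nothing.

If $H$ is not dominant, Lemma 9 gives $\Pi<\Pi_0$. This covers the case $\lambda_0=1$, because $B$ remains dominant in $G-e$ and is thus larger than $H$.

So $\lambda_0=0$, the edge landed in a cyclic end, and there is one mark. Follow the process of Lemma 8. Every owner of a marked edge must buy a new edge, or $P$ would fall. The end $H$ must stay dominant while it exists, by Lemma 9. The process therefore finishes by landing in $H$, with $\Pi=\Pi_0$.

We claim that in the final graph no vulnerable vertex separates $u$ from $v$. Ignore the deletions of marked edges, which change no components, and write
$$G_0=G-e,\qquad G_i=G_{i-1}+w_{i-1}y_i\quad(1\le i\le j).$$
Here $w_0=u$, and $y_i$ lies in an end $C_i$ of $G_{i-1}$ with root $x_i$. For $i<j$, the next buyer $w_i$ lies in $C_i\cup\{x_i\}$. The last end is $C_j=H$.

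Suppose that $x\in U$ separates $u$ from $v$ in $G_j$. Then $x$ is a cut vertex of every $G_i$, so it lies in no $C_i$. The sequence $u,y_1,w_1,\dots,y_j,v$ would connect $u$ to $v$ in $G_j-x$ unless $x=w_i=x_i$ for some $i$. Take the first such $i$.

In $G_{i-1}-x$, the buyer $w_{i-1}$ is connected to $u$, and hence not to $v$. Every other vulnerable vertex that separates $w_{i-1}$ from $y_i$ also separates her from $v$, and leaves $v$ and $y_i$ in the same component. Since $H$ is dominant, in $G_{i-1}$ we have
$$g(w_{i-1},v)\ge g(w_{i-1},y_i)-|C_i|+|H|>g(w_{i-1},y_i).$$
So her move was not a best move. This proves the claim.

Thus every component of every $G-x$ lies within a component of $G_j-x$. Since $u$ gained, some $C_x(u)=C_x(v)$ has grown, and so $S(v)$ has risen. By (E2), applied in $G-e$, the vertex $v$ lies in a largest component after every attack. This remains true when $e$ is restored, so $S(v)=S_0^*$ in $G$. Hence $S^*>S^*_0$ in the final graph, a contradiction.

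**(3) No edge is profitable.** Otherwise, by (E1), every immunized vertex of some end $C$ has a profitable edge. If $C=B$, let $u$ be a hub of $B$ farthest from the root. If $C$ is cyclic, let $u$ be the vertex $y$ of Lemma 6.

Deleting one of her own non-bridges does not lower $g(u,\cdot)$, so her step is not a deletion. By (1) and (2), it is a relocation or an addition.

If $C$ is cyclic, her bridges lead into $C$, so relocating gains nothing. If $C=B$, a relocation raises $S^*$ without raising $\lambda$, as in the proof of Lemma 9. So her step is an addition, and we land it.

The new edge now lowers $d$ at both of its endpoints. At $u$, it either destroys $B$ or lets us mark the edge that Lemma 6 provides in $C$. When both ends are cyclic, we apply Lemma 6 to each with the other marked edge removed. This shows that the two edges can be marked together and that no tree end is created.

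So $P\le\Pi_0$ and $d\le\lambda_0-2<0$. Lemma 8 gives $\Pi<\Pi_0$, a contradiction.

**(4) Every hub attains $S_0^*$.** By (3), a step by a satellite would be a relocation. By Lemma 7, it would raise $S^*$. It would not raise $\lambda$, since her old hub lies in a tree end afterwards only if it did so before. So satellites are content.

If a hub $t$ had $S(t)<S^*_0$, its satellite would gain by relocating to a vertex attaining $S^*_0$. This proves (4). By (E2), if $B$ exists, it contains every hub.

**(5) There is no deletion.** Suppose that $u$ deletes the non-bridge $uv$. Since $\Pi$ cannot fall, two new tree ends appear, one containing $u$ and the other $v$. The vertex $u$ is immunized, as no new leaf arises. Her end contains a hub, so $S(u)=S^*_0$ in $G$ by (4). The deletion was a gain for her, so afterwards
$$S^*\ge S(u)>S^*_0-cK,\qquad \Pi=\Pi_0.$$
One of the two ends is not dominant. Lemma 9 then gives either $\Pi<\Pi_0$, or $\Pi=\Pi_0$ and $S^*>S^*_0$. Both are impossible.

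**(6) There is no relocation.** Suppose that $u$ relocates $uv$ to $uz$. By Lemma 7, $S^*$ rises, so $\lambda$ must rise too. The same lemma then shows that all old tree ends survive, and that $v$ lies in an additional tree end $H$.

This end contains a hub. The hubs are unchanged, because satellites are content. So $B$ does not exist, by (4), and $\lambda=1$ and $\Pi=\Pi_0+1$ after the move.

The vertex $v$ is immunized, as no new leaf arises. If $H$ were dominant, (E2) would show that $v$ is at least as good an endpoint for $u$ as $z$. So $H$ is not dominant. Lemma 9 now gives $\Pi\le\Pi_0$ with $S^*>S^*_0$, a contradiction.

By (1), (2), (3), (5) and (6), every player in $G$ is content. So $\mathcal S$ contains an equilibrium, contrary to our assumption. This proves Theorem 1. ∎

## 6 Discussion and Future Work

Theorem 1 shows that, in the stated range of costs, best response cycles cannot trap a large population. The proof uses only the existence of a path to equilibrium. It therefore also applies to a fixed cyclic order with random tie-breaking, provided that each player passes her turn with a fixed probability in $(0,1)$.

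The theorem also gives the static welfare bounds a dynamic meaning. With probability one, the process stops. If it stops with at least one edge and one immunized player, its welfare is $n^2-O(n^{5/3})$ by [8, Theorem 5].

The result falls short of the full conjecture of [8] in two respects.

- **Speed.** The conjecture also asserts that convergence is fast. Our paths rely on particular tie-breaking choices, and we obtain no polynomial bound on the expected time.
- **Parameters.** We do not cover small populations, $c\le1$, or $c>b$. When $c\le1$, an edge to a leaf can be worth keeping, which affects Sections 3 to 5. When $c>b$, deleting an edge can interrupt the spread of immunization in Lemma 4.

Convergence also remains open for unrestricted Nash best responses and for the other adversaries of [8].
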